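# A short proof of the Knutson–Tao honeycomb theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knutson and Tao proved that the spectra of Hermitian matrices $A$, $B$, $A+B$ are exactly the boundary values of honeycombs. We give a short, self-contained proof. Its only outside inputs are the spectral theorem, compactness and the implicit function theorem. In particular it uses no convexity theorem for the set of spectra, and repeated eigenvalues need no separate treatment. Horn's conjecture follows with one more observation, without the saturation theorem.

## 1. Introduction

**Theorem 1 (Knutson–Tao [KT1]).** *Let $\lambda,\mu,\nu$ be nonincreasing real $n$-tuples. There are Hermitian matrices $A,B,A+B$ with spectra $\lambda,\mu,\nu$ if and only if there is a honeycomb whose boundary rays have positions $\lambda,\mu,-\nu$.*

### Previous proofs

The original proof passes through representations of $GL_n$. It uses the Littlewood–Richardson rule and geometric invariant theory ([KT1], [Kl]; see also the appendix of [KTW]). The survey [KT2] mentions, without details, an induction based on associativity of honeycombs and a Pieri rule. Speyer's proof [Sp] uses Vinnikov curves and Viro's patchworking. Belkale [Be] proved Horn's inequalities using the geometry of Schubert varieties; see [BVW] for an exposition.

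The most elementary proof of Theorem 1 that I know is that of Moitra, Postnikov and Woodruff [MPW]. They use three properties of both the spectra and the honeycomb boundaries: closure under direct sums, convexity, and splitting of extreme points. They do not prove convexity of the set of spectra, but quote it from Kirwan's theorem in symplectic geometry [Ki]. Without it, their argument does not produce matrices from a honeycomb.

### What is new

The theorem is known; the contribution is the proof, chiefly the passage from honeycombs to matrices. We minimize $\|A_1+A_2+A_3\|$ over matrices with prescribed spectra. If the minimum is positive, the minimizer splits into two blocks, and the second derivative test bounds the number of inversions between their eigenvalues. A counting lemma (Lemma 6) turns this bound into a linear inequality that every honeycomb satisfies and the prescribed spectra violate.

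The table compares the ingredients with those of [MPW].

| Ingredient of [MPW] | In this proof |
|---|---|
| Kirwan's convexity theorem | Not needed |
| Splitting of extreme honeycombs, by frameworks and breathing | Not needed |
| Equivalence of two definitions of honeycombs, to form overlays | One exchange inequality |
| Splitting of matrices, by eigenvalue derivatives and Perron–Frobenius | One commutator identity |
| A limiting argument for repeated eigenvalues | Not needed |

The first two rows are replaced by Sections 5 and 6.

### Ideas taken from earlier work

Horn [Ho] discovered that extremal triples split, and that the Hessian constrains their inversions. The induction in Section 4 is a shortened form of one half of [MPW].

Sections 5 and 6.1 adapt the "Green's theorem" and the clockwise overlays of [KT2] and [KTW]. Knutson, Tao and Woodward remark in [KTW, §3] that the index of Horn's Hessian can be computed from clockwise crossings. They present this as an analogy between results that have to be proved independently. Here it becomes the mechanism of the proof.

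Hives come from [KT1]. The exchange, convolution and "gross substitutes" properties used below are standard in discrete convex analysis [Mu], [FY], [DK]; we prove the cases we need. Minimizing the norm of a moment map is an idea of Kirwan [Ki] and Ness [Ne].

## 2. Honeycombs in coordinates

The index $i\in\{1,2,3\}$ is read modulo $3$. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, and put
$$d_i=e_{i-1}-e_{i+1},\qquad \Delta_n=\{m\in\mathbb Z_{\ge0}^3: m_1+m_2+m_3=n\}.$$
The vectors $d_1,d_2,d_3$ are the directions Northwest, Northeast and South of [MPW].

The *honeycomb graph* $H_n$ has vertex set $\Delta_{n-1}\cup\Delta_{n-2}$. We write $u$ for vertices of the first kind and $w$ for vertices of the second. Each $w$ is joined to $w+e_1$, $w+e_2$ and $w+e_3$. There is also a *ray* $(u,i)$ at $u$ whenever $u_i=0$.

This is the usual graph, dual to the subdivision of the triangle $\Delta_n$ into unit triangles. The vertex $u$ is the triangle with corners $u+e_i$, and $w$ is the triangle with corners $w+e_i+e_{i+1}$.

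An *$n$-honeycomb of level $s$* is a map $p$ from the vertices of $H_n$ to the plane $x_1+x_2+x_3=s$ such that
$$p(w)-p(w+e_i)\in\mathbb R_{\ge0}\,d_i\qquad\text{for all }w,i. \tag{1}$$
The level is $0$ unless stated otherwise. This is the definition of [KT1], and the first definition in [MPW]: edges have prescribed directions and may have length zero.

The ray $(u,i)$ is drawn from $p(u)$ in direction $d_i$. Its *position* is its constant coordinate $p_i(u)$. We denote this position by $\alpha^i_k$, where $k=u_{i-1}\in\{0,\dots,n-1\}$. The three lists $\alpha=(\alpha^1,\alpha^2,\alpha^3)$ form the *boundary* of $p$. By (1), the boundaries of $n$-honeycombs form a convex set.

**Lemma 2.**

(a) *Let $p$ be an $n$-honeycomb of any level, and let $u,u'\in\Delta_{n-1}$. If $u_{i+1}\ge u'_{i+1}$ and $u_{i-1}\le u'_{i-1}$, then $p_i(u)\le p_i(u')$. In particular, each list $\alpha^i$ is nondecreasing, and*
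$$\alpha^i_{u_{i-1}}\le p_i(u)\qquad\text{for all }u\in\Delta_{n-1}. \tag{2}$$

(b) *Every map $\varphi$ from the vertices of $H_n$ to the plane $x_1+x_2+x_3=s$ satisfies*
$$\sum_{\text{rays }(u,i)}\varphi_i(u)=ns+\sum_{w,i}\bigl(\varphi_i(w)-\varphi_i(w+e_i)\bigr). \tag{3}$$

*Proof.* (a) The $i$th coordinates of $d_{i+1},d_i,d_{i-1}$ are $1,0,-1$. So (1) gives
$$p_i(w+e_{i+1})\le p_i(w)=p_i(w+e_i)\le p_i(w+e_{i-1}).$$
Pass from $u$ to $u'$ by moving units from coordinate $i+1$ to coordinate $i$, and then from coordinate $i$ to coordinate $i-1$. No move decreases $p_i$.

(b) Since $|\Delta_{n-1}|-|\Delta_{n-2}|=n$, we have $\sum_{u,i}\varphi_i(u)-\sum_{w,i}\varphi_i(w)=ns$. Each pair $(u,i)$ is either a ray or equals $(w+e_i,i)$ for a unique $w$. ∎

From now on spectra are listed in nondecreasing order and indexed from $0$. We prove the following statement. Theorem 1 is the equivalence of (M) and (H) for $(A_1,A_2,A_3)=(A,B,-A-B)$.

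**Theorem 3.** *For a triple $\alpha$ of nondecreasing real $n$-tuples, the following are equivalent.*

- **(M)** *There are Hermitian matrices $A_i$ with spectra $\alpha^i$ and $A_1+A_2+A_3=0$.*
- **(H)** *$\alpha$ is the boundary of an $n$-honeycomb.*
- **(I)** *The entries of $\alpha$ sum to $0$, and*
$$\sum_{i=1}^3\sum_{k=0}^{r-1}\alpha^i_{k+c^i_k}\le0 \tag{4}$$
*whenever $n=r+s$ with $r,s\ge1$ and $c$ is the boundary of an $r$-honeycomb of level $s$ that takes its values in $\Delta_s$.*

## 3. Hives and overlays

A *hive* is a function $f:\Delta_n\to\mathbb R$ such that, for all $w\in\Delta_{n-2}$ and all $i$,
$$f(w+2e_i)+f(w+e_{i-1}+e_{i+1})\le f(w+e_i+e_{i-1})+f(w+e_i+e_{i+1}). \tag{5}$$
Hives, up to an additive constant, correspond to honeycombs by
$$p_i(u)=f(u+e_{i+1})-f(u+e_{i-1}),\qquad p_i(w)=p_i(w+e_i). \tag{6}$$

Indeed, for any function $f$, the points defined by (6) have coordinate sum $0$. Substitution shows that $p(w)-p(w+e_i)=\ell d_i$, where $\ell$ is the right side of (5) minus the left side. Conversely, given a honeycomb $p$, (6) prescribes the increment of $f$ along each unit edge of $\Delta_n$. Around a unit triangle these increments add up to the coordinate sum of $p(u)$ or $p(w)$, which is $0$. Hence $f$ exists.

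**Lemma 4 (exchange).** *Let $f$ be a hive, and let $a,b\in\Delta_n$ satisfy $a_j>b_j$ and $a_k<b_k$. Then, with $\delta=e_k-e_j$,*
$$f(a)+f(b)\le f(a+\delta)+f(b-\delta).$$

*Proof.* The statement is unchanged on swapping $(a,j)$ with $(b,k)$, so assume $j=i+1$ and $k=i-1$. By (6) the claim is $p_i(a-e_j)\le p_i(b-e_k)$, which holds by Lemma 2(a). ∎

**Lemma 5 (overlay).** *Let $\beta$ and $\gamma$ be the boundaries of an $r$-honeycomb and an $s$-honeycomb. Merging the lists $\beta^i$ and $\gamma^i$, for each $i$, gives the boundary of an $(r+s)$-honeycomb.*

*Proof.* Let $f',f''$ be the two hives. For $m\in\Delta_{r+s}$ put
$$f(m)=\max\{f'(m')+f''(m''): m'\in\Delta_r,\ m''\in\Delta_s,\ m'+m''=m\}.$$

To check (5), let $a=w+2e_i$ and $b=w+e_{i-1}+e_{i+1}$. Choose optimal decompositions $a=a'+a''$ and $b=b'+b''$. Since $a_i>b_i$, we may assume by symmetry that $a'_i>b'_i$. Then $a'_k<b'_k$ for some $k\ne i$. With $\delta=e_k-e_i$, Lemma 4 for $f'$ gives
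$$f(a)+f(b)\le f'(a'+\delta)+f''(a'')+f'(b'-\delta)+f''(b'')\le f(a+\delta)+f(b-\delta).$$
For either value of $k$, this is (5).

By (6), along the side $m_i=0$ a hive equals a constant minus the sum of the $m_{i-1}$ smallest entries of its $i$th boundary list. Now $m_i=0$ forces $m_i'=m_i''=0$. So on this side the maximum defining $f$ selects the $m_{i-1}$ smallest entries of the merged list. ∎

## 4. From matrices to honeycombs: (M) ⇒ (H)

We use the inner product $\operatorname{tr}(XY)$ on Hermitian matrices. For Hermitian $X$ and $B$,
$$\operatorname{tr}(X[S,B])=0\ \text{ for all skew-Hermitian }S\quad\Longrightarrow\quad[B,X]=0. \tag{7}$$
To see this, write the trace as $\operatorname{tr}(S[B,X])$ and take $S=[B,X]$.

We argue by induction on $n$. For $n=1$, put the single vertex at $(A_1,A_2,A_3)$.

Let $n\ge2$. Adding scalars with sum zero to the $A_i$ corresponds to translating the honeycomb. So we may assume that the $A_i$ lie in the space $E$ of traceless Hermitian matrices. The set
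$$\Sigma=\{B_1+B_2: B_1,B_2\text{ Hermitian with spectra }\alpha^1,\alpha^2\}\subset E$$
is compact and contains $-A_3$.

**Claim.** *Let $t\ge0$ and $-tA_3\in\Sigma$. If $t=0$, or if $-tA_3$ is not in the interior of $\Sigma$ in $E$, then $(\alpha^1,\alpha^2,t\alpha^3)$ is the boundary of a honeycomb.*

Write $-tA_3=B_1+B_2$ as in the definition of $\Sigma$. It suffices to find a nonscalar Hermitian $X$ commuting with $B_1$ and $B_2$. An eigenspace of $X$ and its orthogonal complement then split $(B_1,B_2,tA_3)$ into two smaller zero-sum triples, and induction and Lemma 5 apply.

If $t=0$, let $X$ be the orthogonal projection onto an eigenvector of $B_1=-B_2$. Otherwise, consider the map
$$(S_1,S_2)\mapsto e^{S_1}B_1e^{-S_1}+e^{S_2}B_2e^{-S_2}\in\Sigma$$
on pairs of skew-Hermitian matrices. Its differential at $0$ is $[S_1,B_1]+[S_2,B_2]$. By the implicit function theorem, this differential is not onto $E$. Take a nonzero $X\in E$ orthogonal to its image. Then $X$ is nonscalar, and it commutes with $B_1$ and $B_2$ by (7). This proves the claim.

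If $A_3=0$, apply the claim with $t=0$. Otherwise the set $\{t\ge0:-tA_3\in\Sigma\}$ is compact and contains $1$. The claim applies to its least and greatest elements. Since honeycomb boundaries form a convex set, $\alpha$ is one of them. ∎

## 5. From honeycombs to inequalities: (H) ⇒ (I)

Let $p$ be an $n$-honeycomb with boundary $\alpha$. Taking $\varphi=p$ in (3) shows that the entries of $\alpha$ sum to $0$.

Let $q$ be an $r$-honeycomb with values in $\Delta_s$ and boundary $c$, where $r+s=n$. Send each vertex $v$ of $H_r$ to the vertex
$$\hat v=v+\bigl(q_2(v),q_3(v),q_1(v)\bigr)$$
of $H_n$. Thus $\hat v_{i-1}=v_{i-1}+q_i(v)$.

Consider an edge of $H_r$ joining $w$ to $u=w+e_i$. We have $q(w)-q(u)=\ell d_i$ with $\ell\ge0$, and so
$$\hat w+e_i=\hat u+\ell(e_{i+1}-e_i).$$
Lemma 2(a) gives $p_i(\hat w)=p_i(\hat w+e_i)\le p_i(\hat u)$. Now apply (3) on $H_r$ to the map $\varphi(v)=p(\hat v)$, whose coordinates sum to $0$. It yields
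$$\sum_{\text{rays }(u,i)\text{ of }H_r}p_i(\hat u)\le0.$$
For the ray $(u,i)$ with $u_{i-1}=k$ we have $\hat u_{i-1}=k+c^i_k$. Hence $\alpha^i_{k+c^i_k}\le p_i(\hat u)$ by (2), and (4) follows. ∎

## 6. From inequalities to matrices: (I) ⇒ (M)

### 6.1. The counting lemma

**Lemma 6.** *Let $\beta$ and $\gamma$ be the boundaries of an $r$-honeycomb $p$ and an $s$-honeycomb $p'$. Suppose that the numbers $c^i_k$, for $0\le k<r$, satisfy*
$$c^i_k\ge\#\{l:\gamma^i_l\le\beta^i_k\},\qquad \sum_{i,k}c^i_k\le rs.$$
*Then $c$ is the boundary of an $r$-honeycomb of level $s$ with values in $\Delta_s$.*

The idea is that the regions cut out by $p'$ are labelled by points of $\Delta_s$. We replace each vertex of $p$ by the label of the region containing it.

*Proof.* Let $f$ be a hive for $p'$. For $x$ with $x_1+x_2+x_3=0$, put
$$f_x(m)=f(m)+x_2m_1-x_1m_2\qquad(m\in\Delta_s).$$
This is a hive, since linear terms cancel in (5). Substitution gives
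$$f_x(u+e_{i-1})-f_x(u+e_{i+1})=x_i-p'_i(u),\qquad f_{x+td_i}(m)=f_x(m)-tm_i+\text{const}, \tag{8}$$
where the constant does not depend on $m$. Let $m(x)\in\Delta_s$ be the lexicographically largest maximizer of $f_x$. It has two properties.

**(A)** $\ m_{i-1}(x)\le\#\{l:\gamma^i_l\le x_i\}$.

Suppose $h=m_{i-1}(x)\ge1$, and let $u=m(x)-e_{i-1}$. Maximality, (8) and (2) give $x_i\ge p'_i(u)\ge\gamma^i_{h-1}$. So at least $h$ entries of $\gamma^i$ are at most $x_i$.

**(B)** *If $y=x+td_i$ with $t\ge0$, then $m_j(y)\ge m_j(x)$ for both $j\ne i$.*

Let $a=m(x)$ and $b=m(y)$, and suppose that $a_j>b_j$ for some $j\neq i$. Choose $k$ with $a_k<b_k$, and put $\delta=e_k-e_j$. Then $\delta_i\ge0$. Maximality, (8) and Lemma 4 give
$$0\ge f_y(b-\delta)-f_y(b)\ge f_x(b-\delta)-f_x(b)\ge f_x(a)-f_x(a+\delta)\ge0.$$
So $a+\delta$ maximizes $f_x$, and $b-\delta$ maximizes $f_y$. One of $\delta,-\delta$ is lexicographically positive, which contradicts the choice of $a$ or of $b$.

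Now define $q(v)\in\Delta_s$, for each vertex $v$ of $H_r$, by
$$q_i(v)=m_{i-1}(p(v)).$$
By (1) and (B),
$$q_i(w)\ge q_i(w+e_i),\qquad q_{i-1}(w)\ge q_{i-1}(w+e_i). \tag{9}$$
Using (9), (3), (A) and the hypothesis, in that order, we get
$$rs\le rs+\sum_{w,i}\bigl(q_i(w)-q_i(w+e_i)\bigr)=\sum_{\text{rays }(u,i)}q_i(u)\le\sum_{i,k}c^i_k\le rs.$$
Hence equality holds term by term. The vector $q(w)-q(w+e_i)$ therefore has $i$th coordinate $0$. Its coordinates sum to $0$, and its $(i-1)$th coordinate is nonnegative by (9). So it lies in $\mathbb R_{\ge0}d_i$, and $q$ is a honeycomb. Equality on the rays says that its boundary is $c$. ∎

### 6.2. The minimization

Assume (I). By compactness, choose Hermitian matrices $A_i$ with spectra $\alpha^i$ so that
$$X=A_1+A_2+A_3$$
has the least possible norm. We have $\operatorname{tr}X=0$. Suppose, for a contradiction, that $X\ne0$.

**First and second derivatives.** For skew-Hermitian $S_1,S_2,S_3$, the function
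$$t\mapsto\Bigl\|\sum_i e^{tS_i}A_ie^{-tS_i}\Bigr\|^2=\Bigl\|X+t\sum_i[S_i,A_i]+\frac{t^2}2\sum_i[S_i,[S_i,A_i]]+O(t^3)\Bigr\|^2$$
is minimal at $t=0$. The coefficient of $t$ vanishes, so by (7) $X$ commutes with every $A_i$. The coefficient of $t^2$ is nonnegative, which says that
$$\Bigl\|\sum_i[S_i,A_i]\Bigr\|^2\ \ge\ \sum_i\operatorname{tr}\bigl([S_i,X][S_i,A_i]\bigr). \tag{10}$$

Let $V$ be the sum of the eigenspaces of $X$ with positive eigenvalue, and let $W=V^\perp$. Each $A_i$ preserves $V$ and $W$. Their dimensions $r$ and $s$ are positive, since $X$ is nonzero and traceless. Let $a^i$ and $b^i$ be the spectra of $A_i$ on $V$ and on $W$, and put
$$c^i_k=\#\{l:b^i_l<a^i_k\}.$$
Merging $a^i$ and $b^i$, with the entries of $a^i$ first in case of ties, shows that $\alpha^i_{k+c^i_k}=a^i_k$. Therefore
$$\sum_{i,k}\alpha^i_{k+c^i_k}=\operatorname{tr}(X|_V)>0. \tag{11}$$
It remains to check the two hypotheses of Lemma 6 for $c$, because (11) then contradicts (4).

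**The first hypothesis.** The matrices $A_i-X/3$ sum to zero and preserve $V$ and $W$. Let $\beta^i$ and $\gamma^i$ be their spectra on $V$ and on $W$. By Section 4, $\beta$ and $\gamma$ are honeycomb boundaries.

The matrix $X$ commutes with $A_i$, is positive definite on $V$, and is negative semidefinite on $W$. Hence $\beta^i_k<a^i_k$ and $\gamma^i_l\ge b^i_l$. So $\gamma^i_l\le\beta^i_k$ implies $b^i_l<a^i_k$, and
$$c^i_k\ge\#\{l:\gamma^i_l\le\beta^i_k\}.$$

**The second hypothesis.** Fix $i$. Choose orthonormal bases $(y_k)$ of $V$ and $(z_l)$ of $W$ consisting of common eigenvectors of $A_i$ and $X$. Order them so that their $A_i$-eigenvalues are $a^i_k$ and $b^i_l$. Call their $X$-eigenvalues $\xi_k>0$ and $\eta_l\le0$.

Let $N_i$ be the real vector space of skew-Hermitian matrices
$$S=\sum_{(k,l):\ b^i_l<a^i_k}\bigl(\zeta_{kl}\,y_kz_l^*-\overline{\zeta_{kl}}\,z_ly_k^*\bigr),\qquad \zeta_{kl}\in\mathbb C.$$
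Its dimension is $2\sum_kc^i_k$. For such $S$,
$$[S,A_i]=-\sum(a^i_k-b^i_l)\bigl(\zeta_{kl}\,y_kz_l^*+\overline{\zeta_{kl}}\,z_ly_k^*\bigr).$$
The same formula holds for $[S,X]$, with $\xi_k-\eta_l$ in place of $a^i_k-b^i_l$. So for nonzero $S\in N_i$,
$$\operatorname{tr}\bigl([S,X][S,A_i]\bigr)=2\sum(\xi_k-\eta_l)(a^i_k-b^i_l)\,|\zeta_{kl}|^2>0.$$

By (10), the linear map $(S_1,S_2,S_3)\mapsto\sum_i[S_i,A_i]$ is therefore injective on $N_1\times N_2\times N_3$. Its values are Hermitian matrices that send $V$ into $W$ and $W$ into $V$. These form a space of real dimension $2rs$. Thus
$$\sum_{i,k}c^i_k\le rs.$$

Lemma 6 now applies, and (11) contradicts (4). So $X=0$, which is (M). This completes the proof of Theorem 3, and hence of Theorem 1. ∎

## 7. A by-product: Horn's conjecture

This section is not needed for Theorem 1. For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$, let $\pi_I=(i_r-r,\dots,i_1-1)$. Call $(\lambda,\mu,\nu)$ a *Horn triple* if it lists the spectra of some Hermitian $A,B,A+B$, now in nonincreasing order and indexed from $1$.

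**Corollary 7 (conjectured in [Ho], proved in [Kl] and [KT1]).** *Nonincreasing real $n$-tuples $\lambda,\mu,\nu$ form a Horn triple if and only if $\sum\lambda_j+\sum\mu_j=\sum\nu_j$ and*
$$\sum_{j\in K}\nu_j\le\sum_{j\in I}\lambda_j+\sum_{j\in J}\mu_j$$
*for all $I,J,K$ of equal size $r$, with $0<r<n$, such that $(\pi_I,\pi_J,\pi_K)$ is a Horn triple.*

*Proof.* Let $\alpha^1,\alpha^2,\alpha^3$ list the entries of $-\lambda,-\mu,\nu$ in nondecreasing order. Put $s=n-r$, and let $c^1,c^2,c^3$ likewise list the entries of $\pi_I$, $\pi_J$ and $s-\pi_K$. This is a bijection between triples $(I,J,K)$ and triples of nondecreasing $r$-tuples in $\{0,\dots,s\}$. It turns the displayed inequality into (4).

The triple $(\pi_I,\pi_J,\pi_K)$ is a Horn triple exactly when $c$ lists the spectra of three Hermitian matrices with sum $s\cdot\mathrm{Id}$. By Theorem 3 and a translation, this says that $c$ is the boundary of an $r$-honeycomb $q$ of level $s$. So Horn's inequalities include those in (I), and they are sufficient.

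For necessity, we run Section 5 without assuming that the values of $q$ are lattice points. Their coordinates are still nonnegative, by (2) and $q_i(w)=q_i(w+e_i)$. So each $\hat v$ lies in the convex hull of $\Delta_{n-1}$ or of $\Delta_{n-2}$. Extend $p$ to these two triangles, affinely on each unit triangle. Section 5 uses three properties of $p$, and all of them persist:

- The coordinates of $p$ sum to $0$.
- We have $p_i(w)=p_i(w+e_i)$, because translation by $e_i$ carries unit triangles to unit triangles.
- The function $p_i$ is nonincreasing in the direction $e_{i+1}-e_i$ on the hull of $\Delta_{n-1}$, because each unit triangle has a side in that direction. This also gives (2) at every point whose $(i-1)$th coordinate is an integer.

For a ray $(u,i)$, the coordinate $\hat u_{i-1}=k+c^i_k$ is an integer. So the argument of Section 5 proves (4). ∎
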